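\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\st}{\operatorname{st}}
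\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Positive extensions and consistency]{Positive extensions, consistency, and the truncated moment problem with finite variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto, Fialkow and M\"oller solved the extremal truncated moment problem by means of \textit{consistency}, a condition which refers to the points of the real variety of the data. We prove that consistency follows from positivity alone, whatever the variety. If the moment matrix $\cM(n)$ of a $d$-dimensional multisequence $\beta$ has a positive extension of order $C(m)d^{2m+3}n$, where $m$ is the dimension of the complex zero set of its column relations, then $\beta$ is consistent. We deduce that the moment problem with finite variety is equivalent to the existence of a single positive extension whose order is linear in $n$. This rate of growth in $n$ is optimal. The proofs rest on a bound for vanishing sums of squares on an arbitrary projective variety without nonsingular real points. The bound is linear in the canonical class and otherwise depends only on the dimension.
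\end{abstract}

\maketitle

\section{Introduction}

Let $\beta\equiv\beta^{(2n)}=\{\beta_i\}_{|i|\le 2n}$ be a real multisequence indexed by $i\in\mathbb{Z}_+^d$. A \textit{representing measure} for $\beta$ is a positive Borel measure $\mu$ on $\R^d$ with $\beta_i=\int x^i\,d\mu$ for $|i|\le 2n$, and the \textit{truncated moment problem} asks when there is one. Write $\cP_k$ for the real polynomials of degree at most $k$, and define $\Lambda:\cP_{2n}\to\R$ by $\Lambda(x^i):=\beta_i$. The \textit{moment matrix} $\cM(n)$ of \cite{CuFi} is the matrix of the bilinear form $\Lambda(pq)$ on $\cP_n$. We regard its kernel as a space of polynomials, the \textit{column relations}. Their common zeros in $\C^d$ form the \textit{complex variety} $\cV_\C$, and $\cV:=\cV_\C\cap\R^d$ is the \textit{variety} of $\beta$. Put $r:=\operatorname{rank}\cM(n)$ and $v:=\operatorname{card}\cV$.

Every representing measure is supported in $\cV$. The following conditions are therefore necessary:
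\begin{gather}
\text{(Positivity)}\quad \cM(n)\ge0;\\
\text{(Consistency)}\quad p\in\cP_{2n},\ p|_{\cV}\equiv0\ \Longrightarrow\ \Lambda(p)=0.
\end{gather}
Curto, Fialkow and M\"oller \cite[Theorem 1.3]{CFM} proved that they are sufficient in the \textit{extremal} case $r=v$. They observed that consistency is hard to test when the points of $\cV$ are not known exactly, and they looked for conditions on the matrix which imply it. The natural candidate, recursiveness, is too weak \cite[Theorem 6.2]{CFM}. For $v<+\infty$, Fialkow \cite{Fia} then showed that $\beta$ has a representing measure if and only if $r\le v$ and $\cM(n)$ has a positive extension $\cM(n+v-r+1)$ whose rank is at most the cardinality of its variety. Here $v-r$ may be of order $n^d$, and the criterion still refers to a real variety. (See \cite{CuMo} for a recent treatment of extremal problems by Gr\"obner bases.)

By contrast, the existence of a positive extension $\cM(\ell)$ is a linear matrix inequality in the unknown higher moments, and does not involve $\cV$. This suggests the following problem.

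\begin{question}\label{quest}
How large must $\ell$ be in order that the existence of a positive extension $\cM(\ell)$ force $\beta$ to be consistent and, when $v<+\infty$, to have a representing measure?
\end{question}

Our main results show that an order linear in $n$ suffices. In both of them $m\ge0$ is any integer with $\dim\cV_\C\le m$, and $C(m)$ depends only on $m$. One may always take $m=d$.

\begin{theorem}\label{thmA}
Let $\ell\ge C(m)d^{2m+3}n$. If $\cM(\ell)$ is a positive extension of $\cM(n)$, then every $p\in\cP_{2n}$ which vanishes on $\cV$ lies in $\ker\cM(\ell)$. In particular, $\beta$ is consistent.
\end{theorem}

\begin{theorem}\label{thmB}
For $v<+\infty$ and $\ell\ge C(m)d^{4m+4}n$, the following are equivalent:\newline
(i) $\beta$ has a representing measure;\newline
(ii) $\cM(n)$ has positive extensions of all orders;\newline
(iii) $\cM(n)$ has a positive extension $\cM(\ell)$.
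\end{theorem}

For fixed $d$, the moment problem with finite variety, and in particular the extremal problem, is thus a single semidefinite feasibility problem. Its matrix is larger than $\cM(n)$ by only a constant factor.

Lasserre, Laurent and Rostalski \cite{LLR} showed that kernels of positive moment matrices of sufficiently high order determine real radical ideals; see also \cite{BaMo}. A general estimate for the order can be extracted from the effective real Nullstellensatz of Lombardi, Perrucci and Roy \cite{LPR}, but it is a tower of five exponentials. Proposition \ref{propN} below replaces it by a bound which is linear in the degree and, for bounded $m$, polynomial in the number of variables. It is derived from the following result, in which line bundles are written additively and $K_Y$ is the canonical class.

\begin{theorem}\label{thmC}
For each $m\ge1$ there is an integer $C_m$ with the following property. Let $Y$ be a normal, geometrically irreducible, real projective variety of dimension $m$ with no nonsingular real point. Let $H$ be an ample, globally generated real line bundle such that $H-K_Y$ has a nonzero section. Then there are real sections $s_i$ of $C_mH$, not all zero, with $\sum s_i^2=0$.
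\end{theorem}

The closest earlier results concern sum-of-squares multipliers, which amount to such identities on double covers (Remark \ref{remmult}). Blekherman, Smith and Velasco \cite{BSV} found sharp degree bounds on curves. Blekherman, Sinn, Smith and Velasco \cite{BSSV} found quadratic bounds on a class of ruled surfaces.

In Sections \ref{secN} and \ref{secF} we deduce Theorems \ref{thmA} and \ref{thmB} from Theorem \ref{thmC}. In Section \ref{secM} we show that if $Y$ has no such identity of low degree, then it carries a measure for which all real rational functions of low degree take nearly real values. In Sections \ref{secC} and \ref{secP} we move a typical point of this measure along $m$ curves in turn, until it lies in a coordinate ball which must contain a real point. This last argument uses an ultraproduct and gives no explicit value for the constants.

We end the introduction by showing that the answer to Question \ref{quest} cannot be of smaller order in $n$.

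\begin{example}
Let $d\ge4$, $n\ge3$, $M:=d(n-1)$ and $\ell:=\lfloor (M-1)/2\rfloor$, so that $\ell\ge n$. Grigoriev \cite{Gri} constructed a linear functional on $\R[z_1,\dots,z_M]/(z_j^2-z_j)$ which equals $1$ at $1$, is nonnegative on squares of polynomials of degree at most $\ell$, and vanishes on $(\sum z_j-\ell-\frac12)^2$. Split the variables into $d$ blocks of size $n-1$, and let $x_i$ be the sum of the $i$th block. We obtain a positive $d$-dimensional moment matrix $\cM(\ell)$ whose compression $\cM(n)$ has the column relations
\[
x_i(x_i-1)\cdots(x_i-n+1)\quad(1\le i\le d),\qquad x_1+\dots+x_d-\ell-\tfrac12 .
\]
Thus $\cV_\C=\emptyset$, while $\beta_0=1$. Hence $\beta$ is not consistent and has no representing measure, although it has a positive extension of order about $dn/2$. \qed
\end{example}

The hypothesis $v<+\infty$ in Theorem \ref{thmB} is also needed. It follows from \cite{Sche} that no order depending only on $n$ suffices for data on plane curves of genus one.

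\section{Real Ideals and Positive Extensions}\label{secN}

We use Skoda's division theorem both here and in Section \ref{secM}.

\begin{theorem}[\cite{Sko}]\label{skoda}
Let $X$ be a complex projective manifold of dimension $m$, let $L$ be a line bundle with a smooth semipositive metric, and let $\varphi=(\varphi_i)$ be finitely many sections of a line bundle $A$, not all zero. Let $\cH_j$ be the space of sections $f$ of $K_X+L+jA$ with $\|f\|^2:=\int|f|^2|\varphi|^{-2j}<\infty$. If $j>m$, then every $f\in\cH_{j+1}$ equals $\sum\varphi_if_i$, where $f_i\in\cH_j$ and $\sum\|f_i\|^2\le\frac{j}{j-m}\|f\|^2$.
\end{theorem}

As in the effective Nullstellensatz of Ein and Lazarsfeld \cite{EiLa}, we work with multiplier ideals. Let $h_j\in\cP_k$ be finitely many polynomials, not all zero. Viewed as forms of degree $k$, they generate an ideal sheaf $\mathfrak a$ on $\PP^d$. For $0\le c\le d+2$, let $\cJ_c$ be the multiplier ideal of $\mathfrak a^c$. These ideals decrease from $\cJ_0=\mathcal O$ with finitely many jumps, and we write $\cJ_{c-}$ for the value just before $c$. Put $k':=(d+2)k$, and let $E_c\subseteq\cP_{k'}$ be the space of real sections of $\cJ_c(k')$. We need three standard facts \cite[Chapter 9]{Laz}.

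\smallskip
\noindent(M1) The zero set of $\cJ_c$ lies in that of $\mathfrak a$. A function vanishing on the latter multiplies $\cJ_{c-}$ into $\cJ_c$. Wherever $\cJ_{c-}$ is trivial, $\cJ_c$ is radical.

\noindent(M2) By Nadel vanishing, $\cJ_c$ is $k'$-regular. Thus $E_c$ generates $\cJ_c(k')$, the products $\cP_jE_c$ span the sections of $\cJ_c(k'+j)$, and $H^1(\cJ_c(k'))=0$.

\noindent(M3) By Theorem \ref{skoda}, $E_{d+2}\subseteq\sum_jh_j\cP_{k'-k}$.
\smallskip

Let $\cM(\ell)\ge0$ be a moment matrix with functional $\Lambda$, and let $\cN:=\ker\cM(\ell)$. By positivity, $\cN=\{p\in\cP_\ell:\Lambda(p^2)=0\}$. The empty set has dimension $-1$.

\begin{proposition}\label{propN}
For each $m\ge-1$ there is a constant $A_m$ with the following property. Let $h_j\in\cN\cap\cP_k$ and $p\in\cP_k$, and suppose that
\[
Z:=\{z\in\C^d:\ h_j(z)=0\text{ for all }j,\ p(z)\ne0\}
\]
has dimension at most $m$ and contains no real point. If $\ell\ge A_md^{2m+3}k$, then $p\in\cN$.
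\end{proposition}

\begin{proof}
We may assume $p\ne0$, so that some $h_j\neq0$. We use induction on $m$, and for each $m$ we prove $pE_c\subseteq\cN$ by descending through the jumps. Since $1\in E_0$, this suffices. If $s\in E_{d+2}$, then $ps=\sum h_jg_j$ with $g_j\in\cP_{k'}$ by (M3), whence $\Lambda((ps)^2)=\sum\Lambda(h_j\cdot g_jps)=0$. Now suppose $pE_c\subseteq\cN$, and let $s\in E_{c-}$.

If $m=-1$, then $p$, viewed as a form of degree $k+1$, vanishes on the zero set of $\mathfrak a$. By (M1) and (M2), $ps=\sum a_ie_i$ with $a_i\in\cP_{k+1}$ and $e_i\in E_c$. Hence $\Lambda((ps)^2)=\sum\Lambda(pe_i\cdot sa_i)=0$.

If $m\ge0$, consider the equations $pE_c$ and the polynomial $ps$, all of degree at most $(d+3)k$. They define a subset of $Z$, and by (M1) and (M2) the equations generate a radical ideal on $\{ps\ne0\}$. It is therefore enough to prove the proposition, with $d^{2m+2}$ in place of $d^{2m+3}$, \textit{when the $h_j$ generate a radical ideal on $\{p\ne0\}$}.

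Assume this. By induction we may suppose $\dim Z=m$. Put $b:=d-m\ge1$, and let $g_1,\dots,g_b$ be general real linear combinations of the $h_j$. Let $W$ be the closure in $\PP^d$ of the set of $z\in\C^d$ at which $g=0$, $p\ne0$ and $dg$ has rank $b$. By Bertini's theorem and our assumption, $Z\subseteq W$.

Let $W_1$ be the closure of an $m$-dimensional component of $Z$; it is a component of $W$. Let $Y$ be its normalization and $X$ a resolution of $Y$. The Ohsawa--Takegoshi--Manivel extension theorem (\cite{Man}, \cite[Chapter 13]{Dem}) gives the following. For $j\ge1$, each section of $K_X(j)$ has the form
\begin{equation}\label{res}
\sigma\cdot\operatorname{Res}\frac{dx_1\wedge\dots\wedge dx_d}{g_1\cdots g_b},
\end{equation}
where $\sigma$ is a complex polynomial of degree at most $j+bk-d-1$ \textit{which vanishes on the other components of $W$}. (One extends the square-integrable form which equals the given section on $W_1$ and zero on the other components.) Also, $K_X(m+1)$ has a nonzero section, pulled back by a finite projection to $\PP^m$.

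We claim that there are real polynomials $\sigma_i$, of degree at most a constant (depending on $m$) times $dk$, which do not all vanish on $W_1$ and satisfy $\sum\sigma_i^2=0$ on $W$. If $W_1\ne\overline{W_1}$, take the real and imaginary parts of the polynomial $\sigma$ attached to a nonzero section of $K_X(m+1)$.

If $W_1=\overline{W_1}$, then $m\ge1$ and $Y$ has no nonsingular real point, since $Z$ has no real point. For large $j$, the sections of $K_X(j)$ generate $K_Y(j)$ on the nonsingular locus of $Y$. By (\ref{res}), the reciprocal of the residue form is therefore a regular section of $\mathcal O(bk-d-1)-K_Y$. So Theorem \ref{thmC} applies with $H=\mathcal O(bk)$. Multiply the resulting $s_i$ by a nonzero real section of $K_X(m+1)$ and use (\ref{res}). The polynomials so obtained may be replaced by their real parts, and the claim follows.

Now $\sum(p\sigma_i)^2$ vanishes at every common complex zero of the $h_j$. By the case $m=-1$ it lies in $\cN$. Thus $\sum\Lambda((p\sigma_i)^2)=0$, and each $p\sigma_i$ lies in $\cN$. Adjoin these polynomials to the $h_j$, for every choice of $W_1$. The new set $Z$ has dimension at most $m-1$, and the inductive hypothesis gives $p\in\cN$. The order required is a constant times $d^{2m+1}\cdot dk$.
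\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Positivity gives $\ker\cM(n)\subseteq\cN$. Apply Proposition \ref{propN} to a basis of $\ker\cM(n)$, with $k=2n$. Then $p\in\cN$, and so $\Lambda(p)=\Lambda(p\cdot1)=0$.
\end{proof}

\section{The Moment Problem with $v<+\infty$}\label{secF}

Outside the extremal case, consistency yields only a signed measure on $\cV$ \cite[Lemma 2.3]{CFM}. To make the densities nonnegative we need Lagrange polynomials of low degree, even though $\cV_\C$ may be infinite.

\begin{lemma}\label{interp}
For each $m\ge0$ there is a constant $B_m$ with the following property. Let $Z\subseteq\C^d$ be the zero set of polynomials $h_j\in\cP_k$. Let $W$ be a finite set of isolated points of $Z\cap\R^d$, with $\dim_xZ\le m$ for $x\in W$. Then every real function on $W$ is the restriction of a polynomial of degree at most $B_md^{2m+1}k$.
\end{lemma}

\begin{proof}
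If $m=0$, then by (M1)--(M3) the points of $W$ are isolated points of the scheme defined by $\cJ_{d+2}$. Since $H^1(\cJ_{d+2}(k'))=0$, degree $k'$ suffices.

Let $m\ge1$. For $x\in W$, let $c(x)$ be the least $c$ such that $x$ is a zero of $\cJ_c$. Let $\rho(x)$ be the rank at $x$ of the Jacobian matrix of a basis of $E_{c(x)}$. Partition $W$ according to the pairs $(c,\rho)$, ordered lexicographically.

Fix a class. Let $Z_1\subseteq Z$ be the zero set of $E_c$, and let $Z_2\subseteq Z_1$ be cut out by the Jacobian minors of size $\rho+1$. These equations have degree at most $dk'$, and $Z_2$ contains the class. Near a point $x$ of the class, $E_c$ generates the radical ideal of $Z_1$. If $Z_1$ is nonsingular at $x$, then $\dim_xZ_1=0$, because $x$ is an isolated real point. Otherwise $\rho<d-\dim_xZ_1$, so no component of $Z_1$ through $x$ lies in $Z_2$. In both cases $\dim_xZ_2\le m-1$. By induction, the class has Lagrange polynomials of degree at most $B_{m-1}d^{2m}k'$.

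Multiply the Lagrange polynomial of $x$ by an element of $E_{c-}$ and by a minor of size $\rho$, both nonzero at $x$. The product vanishes on the rest of the class and on all earlier classes. The matrix of values of these products on $W$ is triangular and invertible, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A measure supported in $\cV$ has moments of all orders, so (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Assume (iii). By Lemma \ref{interp}, $\cV$ has Lagrange polynomials $L_x\in\cP_k$, where $k\ge n$ is at most a constant times $d^{2m+1}n$. For $f\in\cP_{2n}$, the polynomial $f-\sum_xf(x)L_x^2\in\cP_{2k}$ vanishes on $\cV$. By Proposition \ref{propN} it lies in $\ker\cM(\ell)$. Hence
\[
\Lambda(f)=\sum_{x\in\cV}\Lambda(L_x^2)f(x),
\]
and the densities $\Lambda(L_x^2)$ are nonnegative.
\end{proof}

\section{Almost Real Measures}\label{secM}

We turn to the proof of Theorem \ref{thmC}. Let $Y$ and $H$ be as in that theorem, put $N:=H^m$, and let $X\to Y$ be a resolution defined over $\R$. Fix a nonzero real section $\tau$ of $H-K_Y$. Multiplication by $\tau$ embeds $H^0(K_X+jH)$ in $H^0((j+1)H)$. In this section $c$ and $C$ denote positive constants depending only on $m$.

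We say that $jH$ \textit{carries a relation} if it has real sections $s_i$, not all zero, with $\sum s_i^2=0$. All higher multiples of $H$ then carry a relation as well.

Fix a finite real map $\pi:Y\to\PP^m$ given by sections of $H$. For $k\ge m+2$,
\begin{equation}\label{count}
N\binom{k-2}{m}\le h^0(kH)\le N\binom{k+m}{m}.
\end{equation}
The upper bound follows by restricting to general members of $|H|$ in succession. For the lower bound, Nadel vanishing shows that the sections of $K_X+(m+1)H$ take arbitrary values on a general fiber of $\pi$. Choose $N$ sections which are independent on that fiber, and multiply them by $\tau$ and by the forms of degree $k-m-2$ on $\PP^m$.

The use of Bergman spaces to produce sums of squares goes back to Quillen \cite{Qui} and to Catlin and D'Angelo \cite{CaDA}. The constant in Theorem \ref{skoda} makes the following version uniform in $Y$.

\begin{lemma}\label{gap}
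Let $0<\eta<1$ and $j:=\lceil 2m/\eta\rceil$. Suppose that real sections $\varphi_i$ of $kH$, not all zero, satisfy $|\sum\varphi_i^2|\le(1-\eta)\sum|\varphi_i|^2$ on $Y(\C)$. Then $((j+2)k+m+2)H$ carries a relation.
\end{lemma}

\begin{proof}
Use Theorem \ref{skoda} with $A=kH$ and $L=(m+1)H$, the metric being pulled back by $\pi$. The spaces $\cH_j$ are stable under conjugation, and they are nonzero because $K_X+L$ has a nonzero section. Let $T$ send a family $(f_{il})$ in $\cH_j$ to $\sum\varphi_i\varphi_lf_{il}\in\cH_{j+2}$. Let $S:\cH_j\to\cH_{j+2}$ be multiplication by $Q:=\sum\varphi_i^2$. Two applications of Theorem \ref{skoda} give $TT^*\ge(1-m/j)^2$, while $SS^*\le(1-\eta)^2$. Thus $TT^*-SS^*$ is positive definite.

If $(e_a)$ is a real orthonormal basis of $\cH_j$, this operator corresponds to the real tensor
\[
\sum_a\Big(\sum_{i,l}\varphi_i\varphi_le_a\otimes\varphi_i\varphi_le_a-Qe_a\otimes Qe_a\Big),
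\]
which multiplication of sections sends to $0$. Being positive definite, the tensor equals $\sum s_i\otimes s_i$ for a real basis $(s_i)$ of $\cH_{j+2}$. Hence $\sum(\tau s_i)^2=0$.
\end{proof}

Call a probability measure on $Y(\C)$ \textit{admissible} if it is invariant under conjugation and is the image of a measure with smooth density on $X(\C)$.

\begin{lemma}\label{measure}
Given $k_0$ and $\varepsilon>0$, there is $j=j(m,k_0,\varepsilon)$ with the following property. If $jH$ carries no relation, then there is an admissible $\nu$ such that
\[
\int\Big(\frac{\im g}{1+|g|^2}\Big)^2d\nu\le\varepsilon
\]
for every quotient $g=a/b$ of real sections of $k_0H$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon<1$; put $\eta:=\varepsilon/2$. By (\ref{count}) there is $k=k(m,k_0,\eta)$ with $h^0((k-k_0)H)\ge(1-\eta)h^0(kH)$. Choose $j$ so large that no sections satisfy the hypothesis of Lemma \ref{gap}.

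Regard sections as functions on the unit circle bundle of $-H$ over $X$. Each point $e$ of this bundle gives a quadratic form
\[
Q_e(p):=\re(p(e)^2)-(1-\eta)|p(e)|^2
\]
on the real sections of $kH$. Some positive combination of the $Q_e$ is positive definite. Otherwise, separation of convex sets would give real $\varphi_i$, not all zero, with $\sum Q_e(\varphi_i)\le0$ for all $e$; rotating $e$ in its fiber, we would obtain the hypothesis of Lemma \ref{gap}. After smoothing and symmetrizing, we have a conjugation-invariant measure $\mu$ with smooth positive density such that
\begin{equation}\label{near}
\int(\im p)^2\,d\mu\le\eta\int|p|^2\,d\mu\qquad(p\in H^0(kH)\text{ real}).
\end{equation}
Let $(p_i)$ be a real orthonormal basis of $H^0(kH)$ in $L^2(\mu)$, and let $\nu$ be the image of $\sum|p_i|^2\mu/h^0(kH)$.

Given $g=a/b$, put $w:=|a|^2+|b|^2$, and let $(u_l)$ be a real orthonormal basis of $H^0((k-k_0)H)$ in $L^2(w\mu)$. For a unit vector $(\alpha_1,\alpha_2)$, multiplication by $\alpha_1a+\alpha_2b$ is a contraction from $L^2(w\mu)$ to $L^2(\mu)$. Comparing norms of point evaluations, we get $w\sum|u_l|^2\le\sum|p_i|^2$. Hence the image $\nu'$ of $w\sum|u_l|^2\mu/h^0(kH)$ satisfies $\nu'\le\nu$ and has mass at least $1-\eta$. Moreover, since $\im(a\bar b)|u_l|^2=\im(au_l\,\overline{bu_l})$, the Cauchy--Schwarz inequality gives
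\[
\Big(\frac{\im g}{1+|g|^2}\Big)^2w|u_l|^2\le(\im au_l)^2+(\im bu_l)^2 .
\]
By (\ref{near}), the integral in the lemma is at most $\eta$ with respect to $\nu'$. It is therefore at most $2\eta$ with respect to $\nu$.
\end{proof}

We next find many disjoint regions of $Y$, each of small measure. Balls in $\C^M$ are viewed in the affine chart $\theta_0\ne0$ of $\PP^M$.

\begin{lemma}\label{cells}
Let $M:=4m+6$. There are $c_0>0$ and a finite list of pairs of concentric balls $B'\Subset B\subset\C^M$, depending only on $m$, with the following property. For each admissible $\nu$ there are a pair from the list and a finite morphism $\Theta=[\theta_0:\dots:\theta_M]$, given by real sections of $(m+2)H$, such that
\[
\nu\Big(\Theta^{-1}(B')\cap\bigcup U\Big)\ge c_0 ,
\]
where $U$ runs over the components of $\Theta^{-1}(B)$ with $\nu(U)\le1/(c_0N)$.
\end{lemma}

We call these components $U$ the \textit{cells}.

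\begin{proof}
Let $\Phi$ be the map given by a real basis of $H^0((m+2)H)$, a space of dimension $N'\ge N$. Following \cite{BLY}, minimize $\int\log(\langle G\Phi,\Phi\rangle/|\Phi|^2)\,d\nu$ over real positive definite matrices $G$ of determinant $1$. Since $\nu$ is admissible, this function is at least $\log\|G\|$ minus a constant, so a minimum exists. After a change of basis, the equation for the minimum is
\[
\int\frac{|\langle\Phi,u\rangle|^2}{|\Phi|^2}\,d\nu=\frac{|u|^2}{N'}\qquad(u\in\C^{N'}).
\]
Measure distances in projective space by angles. Then the preimage of each ball of radius $1$ has measure at most $C/N$. Since $\Phi(Y)$ has volume at most $CN$, Fubini's theorem gives a set of points $x$, of measure at least $1/2$, for which the part of $\Phi(Y)$ within distance $1$ of $\Phi(x)$ has volume at most $C$.

Fix such an $x$. Let $T$ be the set of vectors $\alpha_1\hat x+\alpha_2\hat y$, where $|\alpha_1|^2+|\alpha_2|^2=1$, $\hat x$ is a unit vector over $\Phi(x)$, and $\hat y$ is a unit vector over a point of $\Phi(Y)$ at distance $1/2$ from $\Phi(x)$. These vectors have norm at least $c$. By Lelong's lower bound for volumes of analytic sets, $T$ has an $\varepsilon$-net with at most $C\varepsilon^{-2m-3}$ points, for each $\varepsilon<1$.

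Let $A$ be a standard real Gaussian matrix of size $(M+1)\times N'$. By Dudley's entropy bound, the expectations of
\[
\sup_{u\in T}|Au|\qquad\text{and}\qquad\sup_{u,u'\in T,\ |u-u'|\le\varepsilon}\varepsilon^{-1/2}|Au-Au'|
\]
are at most $C$. For fixed $u\in T$, the probability that $|Au|\le s$ is at most $Cs^{M+1}$. Since $(M+1)/2>2m+3$, a union bound over a net with small fixed $\varepsilon$ shows that $c\le|Au|\le C$ on $T$ with probability at least $1/2$.

Almost surely $\Theta:=A\Phi$ has no base point, and it is then finite. In the event just described, $\Theta(y)$ has distance at least some $\delta=\delta(m)$ from $\Theta(x)$ whenever $\Phi(y)$ has distance $1/2$ from $\Phi(x)$. So the component through $x$ of the preimage of the open $\delta$-ball about $\Theta(x)$ stays within $\Phi$-distance $1/2$ of $x$, and has measure at most $C/N$. By Fubini's theorem, one matrix $A$ serves for a set of $x$ of measure at least $1/8$. Finally, cover $\PP^M$ by finitely many balls $B'$ in the standard charts, with enlargements $B$ of diameter less than $\delta$. Choose the ball which receives the largest share of that set, and permute the coordinates.
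\end{proof}

Let $q=(q_1,\dots,q_m)$ be algebraically independent, with $q_i=a_i/a_0$ for real sections $a_i$ of $kH$, and write $dq:=dq_1\wedge\dots\wedge dq_m$. Then $\tau a_0^{m+1}dq$ is a nonzero section of a multiple of $H$. The corresponding section for $\pi$ vanishes on the singular locus of $Y$, by purity of the branch locus. Let $b_q$ be the product of these two sections and $a_0$. Then $Y_q:=\{b_q\ne0\}$ is a smooth affine variety on which $q$ is locally biholomorphic.

Let $D\subset\C^m$ be a ball with real center, and let $D'$ be the concentric ball of one eighth its radius. A \textit{sheet over $D$} is an open subset of $Y_q$ which $q$ maps biholomorphically onto $D$. The next lemma is the only place where we use the absence of real points.

\begin{lemma}\label{sheets}
For each $\varepsilon>0$ there is a quotient $g$ of real sections of $k_1H$, where $k_1$ depends only on $m,k,\varepsilon$, such that $|\im g|\ge1/2$ and $|g|\le2$ over $D'$ on all but at most $\varepsilon N$ of the sheets over $D$.
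\end{lemma}

\begin{proof}
We may take $D$ to be the unit ball. The sheets are disjoint, and there are at most $k^mN$ of them. Conjugation permutes them and fixes none, since a fixed sheet would contain a nonsingular real point. Let $F$ equal $i$ on one sheet of each conjugate pair, $-i$ on the other, and $0$ elsewhere. Let $\chi(q)$ be a smooth cutoff which is supported in $D$ and equals $1$ for $|q|\le1/2$.

The weight $j\log(1+|q|^2)$ is plurisubharmonic on the Stein manifold $Y_q$. On the sheets, its Levi form is at least $j/4$ times that of $|q|^2$. H\"ormander's estimate for $(m,1)$-forms \cite[Chapter 5]{Dem} therefore gives a solution of $\bar\partial u=F\bar\partial\chi\wedge dq$ with
\[
\int_{Y_q}|u|^2(1+|q|^2)^{-j}\le Ck^mN(4/5)^j .
\]
Put $g:=\chi F-u/dq$. The holomorphic form $a_0^jg\,dq$ is square-integrable, so it extends to a section of $K_X+jkH$. For $j>m$, it follows that $g$ is a quotient of sections of $(jk+1)H$ with real denominator.

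Where $|q|\le1/4$, the function $g-F$ is holomorphic on each sheet, and the sum of its squared $L^2$ norms is at most $Ck^mN(17/20)^j$. For large $j$, the mean value inequality gives $|g-F|\le1/2$ over $D'$ on all but $\varepsilon N/2$ sheets. Now replace $g(z)$ by $(g(z)+\overline{g(\bar z)})/2$.
\end{proof}

\section{Continuation Along a Curve}\label{secC}

From now on we use ultraproducts with respect to a nonprincipal ultrafilter on $\mathbb N$. Objects given by sequences of ordinary objects are \textit{internal}, and ${}^*\C$ is the ultrapower of $\C$. A number $a\in{}^*\C$ is \textit{finite} if it is bounded by an ordinary number. It then has a standard part $\st a\in\C$; otherwise we put $\st a:=\infty$. We write $a\asymp b$ if $a/b$ and $b/a$ are finite, and we call $a$ \textit{almost real} if $\st a\in\R\cup\{\infty\}$. ``Finitely many'' always refers to an ordinary integer. We often use \textit{saturation}: a countable family of internal sets with the finite intersection property has a common point.

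The finite numbers form a valuation ring of ${}^*\C$ with residue field $\C$. We use Kaplansky's theory of maximal valued fields \cite{Kap} for this valuation.

\begin{lemma}\label{field}
Let $k_0$ be a countable field of almost real numbers, and let $E\subset{}^*\C$ be countable. Then there is a real closed field $\cR\supseteq k_0$ of almost real numbers which is maximal as a valued field and satisfies $E\subset\cR(i)$.
\end{lemma}

\begin{proof}
The algebraic closure of $\C(k_0,E)$ has countable value group. Let $\Omega$ be maximal among its immediate extensions inside ${}^*\C$. Then $\Omega$ is algebraically closed. By saturation, each pseudo-Cauchy sequence in $\Omega$ has a pseudo-limit in ${}^*\C$. If it had none in $\Omega$, that limit would generate a proper immediate extension. So $\Omega$ is a maximal valued field.

Let $\cR$ be maximal among the subfields of $\Omega$ which contain $k_0$ and have residue field inside $\R$. A missing real residue can be adjoined by a Gauss extension or an unramified extension. A missing value can be adjoined without changing the residue field. Hence $\cR$ has residue field $\R$ and the same value group as $\Omega$. It has no proper immediate extension in $\Omega$, so it is henselian and, as before, a maximal valued field. Then $\cR(i)$ is maximal too. Since $\Omega$ is immediate over $\cR(i)$, the two are equal, and so $\cR$ is real closed.
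\end{proof}

The next result says that a point at which many functions are almost real can be moved, keeping this property, until one of the functions changes appreciably. Its setting is as follows.

\smallskip
\noindent(S1) $S$ is an internal Riemann surface, and $t:S\to\{|t|<2\}$ is an internal proper holomorphic map of finite degree. Put $S_1:=\{|t|\le1\}\subset S$.

\noindent(S2) $\cK\subseteq\cF$ are countable fields of internal meromorphic functions on $S$, and $\cF$ is closed under $d/dt$.

\noindent(S3) On $S_1$, the map $t$ has finitely many critical points, and each nonzero element of $\cK$ has finitely many zeros, counted with multiplicity. All these points belong to a countable set $\Sigma$.

\noindent(S4) Let $\cZ$ be the set of points of $S_1\setminus\Sigma$ at which every element of $\cK$ is almost real. At each point of $\cZ$, every element of $\cF$ is holomorphic and almost real.

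\begin{proposition}\label{curve}
Assume (S1)--(S4), and suppose that $\st t=0$ at some point of $\cZ$. Then either $t$ or some element of $\cF$ has uncountably many standard parts on $\cZ$.
\end{proposition}

\begin{proof}
Suppose not. By saturation, a small enough displacement of a point of $\cZ$ preserves the standard parts of $t$ and of all elements of $\cK$. We may therefore add to $\Sigma$ the fibers over the critical values.

\textit{Step 1: Choice of scale.} Among the points of $\cZ$ with $\st t=0$, choose $z$ so that the infinitesimal distances from $t(z)$ to the critical values fall into as few $\asymp$-classes as possible. Let $\rho$ represent the second smallest class, or let $\rho\asymp1$ if there are fewer than two classes. By Lemma \ref{field}, we can choose $\rho$ so that it generates, together with the values of $\cF$ at $z$, a field of almost real numbers. Multiplying $\rho$ by a small rational number, we arrange that $|\rho|<1/4$ and that only critical values of the smallest class lie within $2|\rho|$ of $t(z)$.

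Replace $t$ by $(t-t(z))/\rho$. All critical values in $|t|\le2$ are now $\asymp\epsilon$ for one infinitesimal $\epsilon\neq0$, which is arbitrary if there are none. The Taylor coefficients at $z$ of the elements of $\cF$ lie in a countable field of almost real numbers. We will prove:
\begin{equation}\label{claim}
\st t\ \text{ takes uncountably many values in }(-\tfrac12,\tfrac12)\text{ on }\cZ .
\end{equation}
If $\rho\asymp1$, this contradicts our assumption. Otherwise, at a point of (\ref{claim}) with $\st t\ne0$, the two smallest classes of distances have merged. This contradicts the choice of $z$.

\textit{Step 2: Bounded functions.} From now on we work over $|t|\le1$. For a suitable finite $C$, the annulus $C|\epsilon|<|t|<1$ contains no critical value. We call the components of its preimage \textit{ends}. Each end has a coordinate $u$ with $u^a=t$ for a finite integer $a$.

An element $g\in\cK\setminus\Q$ takes the values $0,1,\infty$ finitely often. By Montel's theorem, $\st g$ is meromorphic or identically $\infty$ on each end, away from finitely many points. Call $g\in\cK$ \textit{bounded} if $\st g$ is not identically $\infty$ on any end. For each $g\in\cK$ there is $\lambda\in\Q$ such that $1/(g-\lambda)$ is bounded. So it suffices to test almost reality on bounded functions.

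Let $\cB$ be the countable ring generated by the bounded functions and their derivatives with respect to $t$. Each $f\in\cB$ has finitely many poles, and is finite over all but countably many circles of standard radius in $(0,1)$. Choose a monic polynomial $B_f(t)$, of finite degree and with finite roots, which clears these poles. By the maximum principle, $B_ff$ is finite over $|t|\le3/4$. Let $\chi_f(t,T):=\prod(T-f(z'))$, where $z'$ runs over the fiber above $t$.

By Lemma \ref{field}, choose $\cR$ containing the Taylor coefficients at $z$ of all $f\in\cB$, such that $\cR(i)$ contains
\begin{itemize}
\item the number $\epsilon$ and the roots of all $B_f$;
\item the Laurent coefficients at $t=0$ of all $\chi_f$;
\item the Laurent coefficients of all $B_ff$ on all ends.
\end{itemize}
Multiplying $B_f$ by its conjugate over $\cR$, we may assume $B_f\in\cR[t]$. We may also take $\epsilon$ to be a positive element of $\cR$.

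\textit{Step 3: A real curve over a complete field.} Let $F$ be Robinson's field \cite{LiRo}. It consists of the numbers bounded by some finite power of $1/|\epsilon|$, modulo those bounded by every finite power of $|\epsilon|$. Write $a^\flat$ for the class of $a$. The field $F$ has the nonarchimedean absolute value $\|a^\flat\|:=\exp(-\st(\log|a|/\log|\epsilon|))$. The classes of elements of $\cR$ form a real closed subfield $F_0$, which is complete because $\cR$ is maximal.

Let $A$ be the Tate algebra of power series over $F_0$ which converge on the disc $\|t\|\le\|\sqrt\epsilon\|$. By Cauchy's estimates, the Taylor series of $B_ff$ at $z$ has a reduction in $F_0[[t]]$. Put $f^\flat:=(B_ff)^\flat/B_f^\flat$. This defines a ring homomorphism $\cB\to F_0((t))$ which commutes with $d/dt$.

The coefficients of $\chi_{B_ff}$ are holomorphic and finite for $|t|\le3/4$. Their Taylor series therefore reduce to elements of $A[i]$, and reduction commutes with evaluation at points of the above disc. The real and imaginary parts of $\chi_{B_ff}^\flat$ both annihilate $(B_ff)^\flat$. So $(B_ff)^\flat$ is integral over $A$, of degree at most that of the map $t$.

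Choose a bounded $g$ for which $g^\flat$ has maximal degree over the fraction field of $A$. By the primitive element theorem, the field it generates contains $f^\flat$ for every bounded $f$. This field is closed under $d/dt$, so it contains $f^\flat$ for every $f\in\cB$. Let $P(t,T)\in A[T]$ be the monic minimal polynomial of $(B_gg)^\flat$. Each $f^\flat$ is then a meromorphic function on the curve $P=0$. We claim:

\smallskip
\noindent(L) \textit{Let $f_1,\dots,f_s\in\cB$. For all but finitely many zeros $(t_0,T_0)\in F_0^2$ of $P$ over the disc, there is $z'\in S$ with $t(z')\in\cR$, $t(z')^\flat=t_0$, and $f_l(z')^\flat=f_l^\flat(t_0,T_0)$ for all $l$.}
\smallskip

Indeed, put $B:=\prod B_{f_l}$. Exclude the $t_0$ which are zeros of $B^\flat$ or poles of a coefficient of some $f_l^\flat$, written as a polynomial in $T$. Lift $t_0$ to $t'\in\cR$. For $\xi\in\Q^s$ and $f=\sum\xi_lf_l$, the number $(Bf)^\flat(t_0,T_0)$ is a root of $\chi_{Bf}^\flat(t_0,\cdot)$. Hence $f^\flat(t_0,T_0)=f(z')^\flat$ for some $z'$ above $t'$. Since $\Q^s$ is not a finite union of proper subspaces, one $z'$ serves for all $\xi$. This proves (L). Note that the numbers $f_l(z')$ in (L) are almost real, because their classes lie in $F_0$.

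\textit{Step 4: The real branch reaches the boundary of the disc.} We show that, for one choice of sign, $P(t_0,\cdot)$ has a root in $F_0$ for infinitely many $t_0\in\pm[\sqrt\epsilon,2\sqrt\epsilon]\subset F_0$. This is clear if $\deg P=1$. Otherwise no derivative of $g^\flat$ is zero. Let $j$ exceed the number of zeros, with multiplicity, of the discriminant of $P$ on the disc, and put
\[
\psi:=\Big(\frac{g^{(j)}}{g^{(j+1)}}\Big)'=1-\frac{g^{(j)}g^{(j+2)}}{(g^{(j+1)})^2}.
\]
This function is unaffected by the rescaling in Step 1, so $\psi\in\cF$.

We first replace $P$ by a polynomial. Implicit differentiation expresses the three derivatives of $g^\flat$ occurring in $\psi$ as fractions. Their denominators are powers of $B_g^\flat P_T$, and their numerators are polynomials in $T$, $B_g^\flat$, the coefficients of $P$, and derivatives of these. By Weierstrass preparation, there is a nonzero $Q\in F_0[t]$ divisible in $A$ by $B_g^\flat$, by the discriminant, and by the norms of the three numerators. By Weierstrass division, there is a monic $R\in F_0[t][T]$ for which $R-P$ is an arbitrarily high power of $Q$ times an arbitrarily small element of $A[T]$.

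For such an $R$, the two discriminants differ by a unit of $A$. Over a point $t_0$ with $Q(t_0)\ne0$, Newton's lemma matches the roots of $P$ and of $R$ in $F_0$. At matched roots, the values of each of the three derivatives of $T/B_g^\flat$ on the two curves have a ratio $\kappa$ with $\|\kappa-1\|<1$. Indeed, the numerators and denominators are bounded below by a constant times a fixed power of $\|Q(t_0)\|$.

The series $(B_gg)^\flat$ converges near $0$. So $R$ has a simple root in $F_0$ over some $t_0$ near $0$. Continue this root in both directions as a semialgebraic function over $F_0$, passing through a zero of the discriminant whenever its Puiseux expansion there has only integer exponents. If the root extends as far as $2\sqrt\epsilon$ or $-2\sqrt\epsilon$, we are done.

Otherwise the root is defined on an interval $(t_-,t_+)$ inside the disc, and has a fractional exponent at each endpoint. The first such exponent is at most the order of the discriminant, so it is less than $j$. Let $\gamma$ be the root divided by $B_g^\flat$. Let $\alpha_\pm<j$ be the least exponent of $\gamma$ at $t_\pm$ which is not a nonnegative integer. Then
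\[
\phi:=\frac{\gamma^{(j)}}{\gamma^{(j+1)}}=\frac{t-t_\pm}{\alpha_\pm-j}+\text{higher terms}\qquad(t\to t_\pm).
\]
Thus $\phi$ tends to $0$ at both endpoints, and $\phi'$ tends to a nonzero rational number. Either $\phi$ has a pole in between, near which $\phi'$ is unbounded, or $\phi'$ has a zero by Rolle's theorem. In both cases $\phi'$ takes all rational values in some interval $I\subset\R$.

Distinct values are taken at distinct points. Apply (L) to $g^{(j)}$, $g^{(j+1)}$, $g^{(j+2)}$ and any finite set of bounded functions. For all but finitely many $y\in I\cap\Q$, we get a point at which these functions are almost real and $\st\psi=y$. We can also avoid any finite part of $\Sigma$. By saturation, $\st\psi$ takes every value of $I$ on $\cZ$, contrary to our assumption.

\textit{Step 5: Passage to standard values of $t$.} Fix bounded functions $f_1,\dots,f_s$. By Step 4 and (L), there are infinitely many points $z'$, with distinct $t(z')^\flat\in\pm[\sqrt\epsilon,2\sqrt\epsilon]$, at which all $(B_{f_l}f_l)(z')^\flat$ lie in $F_0$. Infinitely many of them lie on one end and have $u=\zeta x$, with $x\in\cR$ and a fixed root of unity $\zeta$ satisfying $\zeta^a=\pm1$.

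Write $B_{f_l}f_l=\sum_{k}c_ku^k$ on this end. By Cauchy's estimates, the series $\sum(c_k\zeta^k)^\flat x^k$ converges on the circle $\|x\|^a=\|\sqrt\epsilon\|$ and gives the reduced values there. Its coefficients lie in $F_0(i)$. Its imaginary part has infinitely many zeros on the circle, so it vanishes. Hence $\st(c_k\zeta^k)$ is real for $k\ge0$.

Now let $x$ be an ordinary positive number with $x^a<1/2$. The terms with $k<0$ have infinitesimal sum at $u=\zeta x$. So $B_{f_l}f_l$ has the real standard part $\sum_{k\ge0}\st(c_k\zeta^k)x^k$ there. Also $\st B_{f_l}$ is a nonzero real polynomial. Thus, for all but finitely many ordinary $t\in\pm(0,\frac12)$, all $f_l$ are almost real at some point above $t$. The sign does not depend on the $f_l$, so saturation gives (\ref{claim}).
\end{proof}

\section{Varieties Without Real Points}\label{secP}

\begin{proof}[Proof of Theorem \ref{thmC}]
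Suppose that for each $j$ there is a pair $(Y_j,H_j)$ of dimension $m$, as in the theorem, such that $jH_j$ carries no relation. Let $(Y,H)$ be the ultraproduct; the number $N=H^m$ may be infinite. Let $\mathbb K$ be the field of quotients of real sections of finite multiples of $H$. By Lemma \ref{measure}, there is an internal admissible measure $\nu$ for which $\int(\im g/(1+|g|^2))^2d\nu$ is infinitesimal for every $g\in\mathbb K$. Lemma \ref{cells} gives $\Theta$, ordinary balls $B'\Subset B$, and the cells.

\textit{Step 1: Choice of a cell.} If $q\in\mathbb K^m$ and $dq\neq0$, then $\mathbb K$ is closed under each $\partial/\partial q_i$. Indeed, such a derivative is a quotient of two $m$-forms, and we may multiply both by $\tau$. Hence there is a countable field $\cK\subset\mathbb K$ which contains all $\theta_i/\theta_0$ and has the following two properties for each $q\in\cK^m$ with $dq\ne0$. It is closed under the $\partial/\partial q_i$, and it contains the functions of Lemma \ref{sheets} for all rational $\varepsilon$ and all $D$ with rational center and radius. Let $\cS$ be a countable set of nonzero real sections of finite multiples of $H$, containing all these $b_q$ and a numerator and denominator of each nonzero element of $\cK$.

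For a finite tuple $h$ in $\cK$, let $\Gamma_h\subset Y\times\PP^1\times\dots\times\PP^1$ be the closure of its graph. The map $(\Theta,h)$ is finite on $\Gamma_h$. Push forward by this map either $\Gamma_h$ or the divisor on $\Gamma_h$ of some $b\in\cS$. By B\'ezout's theorem, the resulting cycle has volume at most a finite multiple of $N$. The cells are disjoint, and each has measure at most $1/(c_0N)$. So the cells which contribute more than a large finite volume to a given cycle have arbitrarily small total measure. Likewise, the cells which contain an exceptional sheet of Lemma \ref{sheets} have total measure at most $\varepsilon/c_0$.

There are only countably many such conditions, and we can make the sum of the exceptional measures less than $c_0/2$. By saturation, there is a cell $U$ with the following properties.

\smallskip
\noindent(U1) The part of each of the above cycles which comes from $U$ has finite volume.

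\noindent(U2) For each $q$ and $D$ as above, some $g\in\cK$ satisfies $|\im g|\ge1/2$ and $|g|\le2$ over $D'$ on every sheet contained in $U$.

\noindent(U3) $U$ contains a \textit{good} point, that is, a point $z$ such that $\st\Theta(z)\in B$, no element of $\cS$ vanishes at $z$, and every element of $\cK$ is almost real at $z$.
\smallskip

By Bishop's theorem \cite{Bis}, a limit of analytic sets of fixed pure dimension and bounded volume is empty or analytic of that dimension. So the standard parts of the supports of the cycles in (U1) are analytic subsets $Z_h$ and $Z_{h,b}$ of $B\times\PP^1\times\dots\times\PP^1$, of dimensions at most $m$ and $m-1$.

\textit{Step 2: Generic values.} Let $0\le s\le m$, $h\in\cK^s$ and $y\in\R^s$. Call $(h,y)$ \textit{generic} if, for each tuple $h'$ beginning with $h$ and each $b\in\cS$, the fibers of $Z_{h'}$ and $Z_{h',b}$ over $y$ have dimensions at most $m-s$ and $m-s-1$. The empty pair is generic.

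Suppose $(h,y)$ is generic, $s<m$, and $f\in\cK$. Then $((h,f),(y,y'))$ is generic for all but countably many $y'\in\R$. Indeed, the fibers over $y$ have countably many irreducible components in all, and we need only avoid the values of $f$ on those components where it is constant.

Choose a generic pair $(h,y)$, with $s$ as large as possible, such that the set
\[
\cG:=\{z\in U:\ z\text{ is good and }\st h(z)=y\}
\]
is nonempty. Fix $z\in\cG$, and put $p:=(\st\Theta(z),y)\in Z_h$. The fiber of $Z_h$ over $y$ has dimension at most $m-s$. So we can append to $h$ rational linear combinations of the $\theta_i/\theta_0$ to form $q\in\cK^m$, in such a way that $p$ is isolated in its fiber of $q$ on $Z_h$.

Choose a small ordinary ball $O\Subset B\times\C^s$ about $p$. Then choose an ordinary ball $D$ about $\st q(z)$ whose closure misses $q(Z_h\cap\partial O)$. Let $\Gamma$ be the part of $\Gamma_h$ over $U$ on which $(\Theta,h)\in O$ and $q\in D$. The map $q:\Gamma\to D$ is proper, and its fibers are discrete because $(\Theta,h)$ is finite. It has finite degree by (U1). In particular $dq\ne0$, and $q$ is locally biholomorphic at $z$ because $b_q(z)\ne0$.

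\textit{Step 3: We have $s=m$.} Suppose $s<m$. By the maximality of $s$, each element of $\cK$ has only countably many standard parts on $\cG$. The finite ones generate a countable field $k_0\subset\R$.

For $b\in\cS$, the set $q(Z_{h,b}\cap O)\cap D$ is analytic. By genericity, it does not contain the slice of $D$ on which the first $s$ coordinates equal $y$. So for almost every $a\in\{0\}\times\R^{m-s}$, the complex line through $\st q(z)$ with direction $a$ meets each of these sets discretely. Choose such an $a$, small, whose last $m-s$ coordinates are algebraically independent over $k_0$.

Let $S$ be the normalization of the component through $z$ of the preimage in $\Gamma$ of the disc $\{q(z)+ta:|t|<2\}$. Then (S1) holds.

For $b\in\cS$, push forward by $q$ the divisor of $b$ on $\Gamma$. This hypersurface has finite volume, and its standard part meets our line discretely. Near each point of intersection it is a branched covering of an ordinary transversal polydisc, so its number of sheets is finite. Its intersection number with the disc $|t|\le1$ is therefore finite. This number bounds the number of zeros of $b$ on $S_1$. The critical points of $t$ are among the zeros of $b_q$. So (S3) holds, with $\Sigma$ the set of zeros on $S_1$ of all $b\in\cS$. Moreover $\cZ\subseteq\cG$, since $h$ is constant on $S$.

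Let $\cF$ consist of the quotients $P_1(a)/P_2(a)$, where $P_1$ and $P_2\ne0$ are polynomials over $\cK$ in the last $m-s$ coordinates. Fix a point of $\cG$, and divide a nonzero polynomial over $\cK$ by the coefficient which is largest at that point. Its standard part is then a nonzero polynomial over $k_0$, which does not vanish at $a$. Thus $P_2(a)$ is nonzero at the point. Normalizing $P_1$ and $P_2$ together in the same way, we see that $P_1(a)/P_2(a)$ has standard part in the countable set $k_0(a)\cup\{\infty\}$. This gives (S4). Finally, (S2) holds because $d/dt=\sum a_i\,\partial/\partial q_i$.

Every element of $\cF$ has countably many standard parts on $\cZ$, and so has $t=(q_m-q_m(z))/a_m$. Since $z\in\cZ$ and $t(z)=0$, this contradicts Proposition \ref{curve}.

\textit{Step 4: Conclusion.} Since $s=m$, we have $q=h$, and genericity gives $p\notin Z_{q,b_q}$. We may choose $O$ with closure disjoint from this set. Then $\Gamma$ is an open subset of $Y_q\cap U$, and $q:\Gamma\to D$ is an unramified covering of a ball. So $z$ lies on a sheet over $D$ contained in $U$. Choose a ball $D_1\subset D$ with rational center and radius such that $q(z)\in D_1'$. By (U2), some $g\in\cK$ satisfies $|\im g(z)|\ge1/2$ and $|g(z)|\le2$. But $z$ is good, so $g(z)$ is almost real. This contradiction completes the proof.
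\end{proof}

\begin{remark}\label{remmult}
We explain the connection with \cite{BSV} and \cite{BSSV}. Let $W$ be a smooth, geometrically irreducible real projective variety of dimension $m\ge1$ with a real point. Let $A$ be very ample, and suppose that $A-K_W$ has a nonzero section. Let $f\in H^0(2A)$ be positive on $W(\R)$, with smooth zero divisor. Theorem \ref{thmC} applies to the double cover $w^2=-f$, with $H=2A$. Writing $s_i=a_i+wb_i$, we get $f\sum b_i^2=\sum a_i^2$, where the $b_i\in H^0((2C_m-1)A)$ are not all zero. By a limit argument, the same holds for every nonnegative $f$. For plane forms, this linear dependence on the degree of $f$ cannot be improved \cite[Theorem 1.2]{BSV}.
\end{remark}

\end{document}
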